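\documentclass[letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathrm{H}}

\title[Period-index bounds by one elementary transformation]
{Period-index bounds for arithmetic threefolds\\ by one elementary transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
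Antieau, Auel, Ingalls, Krashen, and Lieblich showed that a Brauer class
$\alpha$ over the function field of a $p$-adic surface satisfies
$\ind(\alpha)\mid\per(\alpha)^5$ if its period is prime to $p$, and
$\ind(\alpha)\mid\per(\alpha)^4$ if its period is prime to $6p$. We give a
short proof of their theorem in its full generality. Once the ramification is
split, a single elementary transformation on the normalized special fiber
produces an Azumaya algebra that lifts to the whole model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the following theorem of Antieau, Auel,
Ingalls, Krashen, and Lieblich \cite[Theorem 1.1]{AAIKL}.

\begin{theorem}\label{thm:main}
Let $K$ be the fraction field of an excellent henselian discrete valuation
ring $R$ whose residue field $k$, of characteristic $p\geq0$, is separably
closed or semi-finite. Let $L/K$ have transcendence degree $2$, and let
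$\alpha\in\Br(L)$ have period invertible in $k$. Then
\[
\ind(\alpha)\mid\per(\alpha)^5 .
\]
If the period is also prime to $6$, then
\[
\ind(\alpha)\mid\per(\alpha)^4 .
\]
\end{theorem}

A field is \emph{pseudo-algebraically closed} (PAC) if every geometrically
integral variety over it has a rational point. Following \cite{Lie15}, a
perfect field is \emph{semi-finite} if, for each prime $\ell$, its maximal
prime-to-$\ell$ extension is PAC with absolute Galois group $\mathbf Z_\ell$.
Finite fields are examples, so the theorem applies to surfaces over $p$-adic
fields.

Here $\per(\alpha)$ is the order of $\alpha$, and $\ind(\alpha)$ is the degree
of the division algebra representing it. For surfaces over separably closed
fields, de Jong \cite{dJ04} proved that the two agree when the period is prime
to the characteristic. Over finite fields, Lieblich proved the same for
unramified classes \cite{Lie08} and obtained the exponent $2$ for all classes
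\cite{Lie15}. Saltman \cite{Sal} obtained the exponent $2$ for $p$-adic curves
and periods prime to $p$. For $p$-adic surfaces the conjectured exponent is
$3$; see \cite[Section 1]{AAIKL}. We do not improve the known exponents.

Like \cite{AAIKL}, we follow Saltman in splitting the ramification first. For
this we use Pirutka's method \cite{Pir} and Gabber's alterations. What remains
is an unramified class on a model whose special fiber may be reducible and
nonreduced. The main simplification is in the treatment of this class, which
is handled by the next result.

\begin{theorem}\label{thm:azumaya}
Let $R$ be an excellent henselian discrete valuation ring with infinite
residue field, and let $n\geq2$ be invertible in $R$. Let $X$ be a flat
projective $R$-scheme. Assume that its reduced special fiber $Y$ is Gorenstein
and that the irreducible components of $Y$ are regular surfaces. Let
$\beta\in\HH^2(X,\mu_n)$, and suppose that its Brauer class
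\begin{enumerate}
\item[(a)] vanishes on every closed subscheme of $Y$ of dimension at most $1$,
and
\item[(b)] has index dividing $n$ at every generic point of $Y$.
\end{enumerate}
Then $\beta$ is the class of an Azumaya algebra of degree $n$ on $X$.
\end{theorem}

The corresponding step takes up Sections 4--6 of \cite{AAIKL}. There a twisted
bundle is extended over $Y$ one component at a time, and its determinant is
corrected after each extension. The obstructions to deforming it are then
removed by passing repeatedly to subsheaves that are not locally free. This
calls for the deformation theory of perfect twisted complexes with fixed
determinant, together with an \'etale-local computation of a special
filtration of $\cO_X$.

We start from any twisted bundle $E$ of rank $n$ on the normalization of $Y$,
and take the kernel of one surjection from $E$ to a twisted line bundle on a
curve. The surjection can be prescribed independently on two finite subschemes
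of the curve. Its values on the first make the kernel descend to $Y$ with
trivial determinant, and its values on the second make it unobstructed. The
kernel is locally free, so only an Azumaya algebra has to be deformed. No
induction on components, perfect complexes, or local equations for $X$ are
needed. The conclusion is also sharper, since the order constructed in
\cite{AAIKL} need not be locally free (see the final remark there).

The individual devices have earlier sources. Making an Azumaya algebra
unobstructed by an elementary transformation and then deforming it is de
Jong's idea \cite{dJ04}. The case of a smooth special fiber is treated in
\cite[Proposition 4.3.3.1]{Lie08}; see also \cite{Bra}. Extending the
degeneracy locus of a map from a curve to a surface comes from
\cite[Lemma 5.2]{dJ04} and \cite[Section 4]{AAIKL}. Excluding traceless
endomorphisms by conditions at points is the standard trick used in
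\cite[Section 5.2]{AAIKL}. Our contribution is to carry out all of these with
one locally free modification.

\medskip\noindent\textbf{Outline.}
Sections \ref{sec:ram} and \ref{sec:alt} reduce to an unramified class. They
shorten the arguments of \cite{Pir} and \cite[Sections 2--3]{AAIKL} by avoiding
decompositions into symbols and using one family of divisors for all primes.
Section \ref{sec:bundle} contains the elementary transformation, and Section
\ref{sec:def} the lifting argument. Both theorems are proved in Section
\ref{sec:proofs}. As in \cite{AAIKL}, the surface theorems of de Jong and
Lieblich are inputs. Lieblich's is stated in \cite{Lie08} for finite fields,
so an appendix proves it over perfect PAC fields. The appendix is not needed
when $k$ is finite or separably closed.

\medskip\noindent\textbf{Notation.}
Throughout, $R$ is an excellent henselian discrete valuation ring with
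fraction field $K$, residue field $k$, and uniformizer $\pi$. The letter
$\ell$ denotes a prime invertible in $R$, and we put
\[
r(\ell)=3\quad(\ell\geq5),\qquad r(2)=r(3)=4 .
\]
Cohomology is \'etale, $\Br(X)=\HH^2(X,\mathbf G_m)_{\mathrm{tors}}$, and snc
stands for strict normal crossings. The class of an Azumaya algebra of degree
$n$ is its image under $\HH^1(X,\mathrm{PGL}_n)\to\HH^2(X,\mu_n)$. A
superscript $0$ on an algebra of endomorphisms or an Azumaya algebra denotes
its trace zero part.

Twisted sheaves are taken with respect to a fixed $\mu_n$-gerbe of class
$\beta$. \'Etale locally they are ordinary sheaves. The sheaf $\sHom$ between
two of them is untwisted, and so are the $n$th power of a twisted line bundle
and the determinant of a twisted bundle of rank $n$. We use three further
facts \cite[Section 3.1, especially Proposition 3.1.2.1]{Lie08}.
\begin{enumerate}
\item[(T1)] A twisted line bundle exists if and only if the Brauer class of
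$\beta$ vanishes.
\item[(T2)] On a regular integral scheme of dimension at most $2$, a twisted
bundle of rank $n$ exists if and only if the index at the generic point
divides $n$.
\item[(T3)] If $G$ is a twisted bundle of rank $n$ with trivial determinant,
then $\sEnd(G)$ is an Azumaya algebra of class $\beta$.
\end{enumerate}

\section{Splitting ramification}\label{sec:ram}

We need two standard facts about ramification.
\begin{enumerate}
\item[(R1)] (Purity \cite{Gab,Ces}.) If $X$ is regular, integral, and
noetherian, then $\Br(X)$ is the intersection in $\Br(\kappa(X))$ of the
groups $\Br(\cO_{X,x})$ with $x$ of codimension $1$.
\item[(R2)] Let $A\subset B$ be an extension of discrete valuation rings of
ramification index $\ell$, with $\ell\in A^\times$. Then
$\Br(\operatorname{Frac}A)[\ell]$ maps into $\Br(B)$. Indeed, restriction
multiplies residues by the ramification index \cite[Chapters 1 and 3]{CTS}.
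\end{enumerate}

\begin{proposition}\label{prop:ram}
Let $X$ be a regular integral projective $R$-scheme of dimension $3$ whose
function field $L$ contains the $\ell$th roots of unity. Let $D\subset X$ be
an snc divisor, and let $\alpha\in\Br(X\smallsetminus D)[\ell]$. There is an
extension $L'/L$ of degree dividing $\ell^{r(\ell)}$ with the following
property. If $A$ is a discrete valuation ring over $R$ whose fraction field
$L''$ is an extension of $L'$, then $\alpha_{L''}\in\Br(A)$.
\end{proposition}

\begin{proof}
Blow up the points lying on three components of $D$. The strict transforms of
the double curves of $D$ are now disjoint; blow them up as well. Replace $X$
by the result and $D$ by its reduced preimage, which is again snc. Then
$D=D_1+D_2+D_3$, where $D_1$ comes from the original components, $D_2$ from
the double curves, and $D_3$ from the triple points. Each $D_j$ is a disjoint
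union of regular divisors. Put $D_0=0$.

Let $I=\{1,2,3\}$ if $\ell\geq5$, and $I=\{0,1,2,3\}$ otherwise. A Cartier
divisor on $X$ is principal near any finite set of points, because the set
lies in an affine open and semilocal rings have trivial Picard group. We can
therefore choose $f_i\in L^\times$, successively for $i\in I$, so that
\[
Z_i=\operatorname{Supp}\bigl(\operatorname{div}(f_i)-D-D_i\bigr)
\]
contains no generic point of any intersection formed from $D_1,D_2,D_3$ and
the earlier $Z_h$. By induction, any $c$ members of the list
$D_1,D_2,D_3,(Z_i)_{i\in I}$ meet in codimension at least $c$. In particular,
no point lies on four of them. Set $L'=L(\sqrt[\ell]{f_i}:i\in I)$.

Let $A$ be as in the statement. By properness it dominates a local ring
$O=\cO_{X,x}$. Let $J=\{j:x\in D_j\}$, and let $t_j\in O$ be an equation of
$D_j$ for $j\in J$. The $t_j$ are part of a regular system of parameters. For
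all $i\in I$, with at most $3-|J|$ exceptions, we have $x\notin Z_i$ and hence
\[
f_i\in O^\times\cdot\prod_{j\in J}t_j^{\,1+\delta_{ij}} .
\]
The exponent vectors of the nonexceptional $f_i$ span $\mathbf F_\ell^J$. For
$\ell\geq5$, this holds because there are at least $|J|$ of them and every
minor of
\[
\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}
\]
is $\pm1$, $2$, $3$, or $4$. For $\ell\leq3$, the four vectors are
$\mathbf 1+e_j$ for $j\in J$, together with $4-|J|$ copies of
$\mathbf 1=(1,\dots,1)$. Some copy of $\mathbf 1$ is nonexceptional, and at
most $\min(|J|,3-|J|)\leq1$ of the $\mathbf 1+e_j$ is exceptional, so the
remaining vectors span.

After multiplying each $t_j$ by a unit of $O$, we thus have $t_j=\tau_j^\ell$
with $\tau_j\in L'$. The $\tau_j$ lie in $A$, since $A$ is integrally closed.
The ring $O[z_j:j\in J]/(z_j^\ell-t_j)$ is regular local, hence a domain, and
it is finite over $O$. It therefore maps isomorphically onto
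$B=O[\tau_j:j\in J]\subset A$. A height one prime of $B$ either lies over
$X\smallsetminus D$, or equals some $(\tau_j)$, where (R2) applies. By (R1),
the class $\alpha$ extends to $B$, and hence to $A$.
\end{proof}

\section{Alterations}\label{sec:alt}

We use Gabber's theorem in the following form. It follows from
\cite[Theorem 2.4]{IT}, after blowing up as in \cite[2.4]{dJ96} to make the
normal crossings strict.

\begin{theorem}[Gabber]\label{thm:gabber}
Let $X$ be an integral flat projective $R$-scheme, and let $Z\subsetneq X$ be
a closed subset containing the special fiber. There are a regular integral
projective $R$-scheme $X'$ and a surjective generically finite $R$-morphism
$X'\to X$, of degree prime to $\ell$, such that the preimage of $Z$ is the
support of an snc divisor.
\end{theorem}

\begin{proposition}\label{prop:model}
Let $L/K$ be finitely generated of transcendence degree $2$, and let
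$\alpha\in\Br(L)[\ell]$. There is a regular integral flat projective
$R$-scheme $X$ with snc reduced special fiber such that
\begin{enumerate}
\item $\kappa(X)$ is a finite extension of $L$ whose degree has $\ell$-adic
valuation at most $r(\ell)$, and
\item $\alpha_{\kappa(X)}\in\Br(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Adjoin the $\ell$th roots of unity to $L$; this extension has degree prime to
$\ell$. Choose a flat projective model of $L$, and a dense open subset of its
generic fiber to which $\alpha$ extends as an $\ell$-torsion class. Applying
Theorem \ref{thm:gabber} to the complement puts us in the setting of
Proposition \ref{prop:ram}, which gives a field $L'$. Now apply Theorem
\ref{thm:gabber} to a flat projective model of $L'$ and its special fiber. The
resulting scheme $X$ satisfies (1). By Proposition \ref{prop:ram}, the class
extends over every codimension $1$ point of $X$, so (2) follows from (R1).
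\end{proof}

\section{Existence of unobstructed twisted bundles}\label{sec:bundle}

In this section $k$ is any infinite field, and $n\geq2$ is invertible in $k$.
We fix a reduced projective Gorenstein $k$-scheme $Y$ whose irreducible
components are regular surfaces, an ample line bundle $\cO(1)$ on $Y$, and a
class $\beta\in\HH^2(Y,\mu_n)$ satisfying (a) and (b) of Theorem
\ref{thm:azumaya}.

We will use the following general position statement twice.
\begin{enumerate}
\item[(G)] Let $W$ be a finite-dimensional space of sections generating a
vector bundle on a finite type $k$-scheme of dimension at most $1$. Let
$\Sigma$ be a closed subset of the total space with codimension at least $2$
in each fiber. Then a general member of any translate of $W$ avoids $\Sigma$.
\end{enumerate}
Indeed, the pairs $(w,x)$ with $w(x)\in\Sigma$ form a scheme of dimension less
than $\dim W$.

\begin{proposition}\label{prop:bundle}
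For every line bundle $T$ on $Y$, there is a twisted bundle $G$ on $Y$ of rank
$n$ and trivial determinant such that $\HH^0(Y,\sEnd^0(G)\otimes T)=0$.
\end{proposition}

\begin{proof}
Let $\nu\colon S\to Y$ be the normalization, which is the disjoint union of
the components of $Y$. We also write $T$ and $\cO(1)$ for their pullbacks to
$S$. Let $C\subset Y$ and $C'\subset S$ be the subschemes defined by the
conductor; they have dimension at most $1$. By (b) and (T2), there is a
twisted bundle $E$ of rank $n$ on $S$. By (a) and (T1), there is a twisted
line bundle $\Lambda$ on $C$. Since $\Lambda^{\otimes n}$ is untwisted,
\[
V=\Lambda^{\oplus(n-1)}\oplus
\bigl(\Lambda\otimes(\Lambda^{\otimes n})^{-1}\bigr)
\]
is a twisted bundle of rank $n$ on $C$ with $\det V=\cO_C$.

\smallskip\noindent\emph{Step 1: the points.}
There are a finite set $P\subset S\smallsetminus C'$ of closed points and
hyperplanes $U_x\subset E|_x$, for $x\in P$, such that
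\begin{equation}\label{eq:points}
\text{no nonzero $\theta\in\HH^0(S,\sEnd^0(E)\otimes T)$ maps every $U_x$
into $U_x\otimes T|_x$.}\tag{$*$}
\end{equation}
To see this, suppose that $\theta\neq0$ preserves the hyperplanes chosen so
far. As $S$ is reduced, $\theta|_x\neq0$ at some new closed point
$x\notin C'$. By (a) and (T1), we may regard $E|_x$ as a vector space over
$\kappa(x)$. A nonzero traceless matrix is not scalar, because $n$ is
invertible, so $\theta|_x$ fails to preserve some hyperplane $U_x$. Adding
this condition lowers the dimension of the space of admissible $\theta$, so
the process stops.

\smallskip\noindent\emph{Step 2: the curve.}
Take $m\gg0$, so that $\sHom(V(-m)|_{C'},E|_{C'})$ is globally generated, and
let
\[
\varphi\colon V(-m)|_{C'}\longrightarrow E|_{C'}
\]
be a general section. It is invertible at the finitely many associated points
of $C'$. Hence $\det\varphi$ is a nonzerodivisor, and its zero scheme $Z$ is
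finite. Matrices of corank at least $2$ have codimension $4$, so by (G) the
map $\varphi$ has corank at most $1$ everywhere. It follows that
$\coker\varphi$ is a twisted line bundle on $Z$.

By Serre vanishing, for $m\gg0$ we can extend $\det\varphi$ to a section
\[
s\in\HH^0\bigl(S,(\det E)(mn)\bigr)
\]
that vanishes on $P$ and is nonzero at one further point, fixed in advance, of
each component of $S$. The zero scheme $H$ of $s$ is then an effective Cartier
divisor with $P\subset H$ and $H\cap C'=Z$.

\smallskip\noindent\emph{Step 3: the transformation.}
By (a) and (T1), applied on each component of $S$, there is a twisted line
bundle $Q$ on $H$. Any two twisted line bundles on a finite scheme are
isomorphic. So the quotients $\coker\varphi$ and $E|_x/U_x$ together define a
surjection
\[
q_0\colon E|_{Z\sqcup P}\longrightarrow Q|_{Z\sqcup P}.
\]
After replacing $Q$ by $Q(t)$ with $t\gg0$, we may assume the following.
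\begin{enumerate}
\item[(i)] Every section of $\sHom(E|_H,Q)$ over $Z\sqcup P$ extends to $H$,
and the global sections vanishing on $Z\sqcup P$ generate this bundle
elsewhere.
\item[(ii)] $\Ext^1_S(Q,E\otimes T)=0$.
\end{enumerate}
Property (i) follows from Serre's theorems. The group in (ii) equals
\[
\HH^0\bigl(H,\sHom(Q,(E\otimes T)(H)|_H)\bigr),
\]
and a sufficiently negative twist of a vector bundle on the Cohen--Macaulay
curve $H$ has no sections.

The bundle $\sHom(E|_H,Q)$ has rank $n\geq2$. By (i), and by (G) applied to
the zero section over $H\smallsetminus(Z\sqcup P)$, a general extension
$q\colon E\to Q$ of $q_0$ is surjective. Define $F$ by the exact sequence
\[
0\longrightarrow F\xrightarrow{\ \iota\ }E\xrightarrow{\ q\ }Q
\longrightarrow0 .
\]
\'Etale locally, $\iota$ is the matrix $\operatorname{diag}(1,\dots,1,s)$.
Thus $F$ is a twisted bundle of rank $n$, and there is a unique identification
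$\det F=\cO_S(-mn)$ under which $\det\iota=s$.

\smallskip\noindent\emph{Step 4: descent to $Y$.}
The maps $\iota|_{C'}$ and $\varphi$ have the same determinant $s|_{C'}$. This
is a nonzerodivisor, so both maps are injective. They also have the same
image, namely the kernel of $E|_{C'}\to Q|_Z$. Therefore
\[
\varphi^{-1}\iota\colon F(m)|_{C'}\longrightarrow V|_{C'}
\]
is an isomorphism of determinant $1$. We have
$\cO_Y=\nu_*\cO_S\times_{\nu_*\cO_{C'}}\cO_C$. By Milnor patching
\cite[Section 2]{Mil}, applied \'etale locally, a twisted bundle on $Y$ is the
same as a pair of twisted bundles on $S$ and $C$ with an isomorphism over
$C'$. We obtain a twisted bundle $G$ on $Y$ with $\nu^*G=F(m)$. The
trivializations of $\det(F(m))$ and $\det V$ agree on $C'$, so $\det G$ is
trivial.

\smallskip\noindent\emph{Step 5: vanishing.}
A section of $\sEnd^0(G)\otimes T$ pulls back to a traceless map
$F\to F\otimes T$. By (ii), this map extends to $\theta\colon E\to E\otimes T$,
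which is traceless because it is so away from $H$. For $x\in P$, the image of
$F|_x$ in $E|_x$ is $U_x$. Since $\theta(F)\subset F\otimes T$, the map
$\theta$ preserves every $U_x$, and \eqref{eq:points} gives $\theta=0$. As $Y$
is reduced, the original section is zero.
\end{proof}

\begin{corollary}\label{cor:unobstructed}
For every coherent sheaf $M$ on $Y$, there is an Azumaya algebra $\cA$ on $Y$
of degree $n$ and class $\beta$ such that $\HH^2(Y,\cA^0\otimes M)=0$.
\end{corollary}

\begin{proof}
Write $M$ as a quotient of $N^{\oplus c}$ for a line bundle $N$. Apply
Proposition \ref{prop:bundle} with $T=\omega_Y\otimes N^{-1}$, and put
$\cA=\sEnd(G)$. This algebra has class $\beta$ by (T3). The trace form makes
$\cA^0$ self-dual, so Serre duality gives $\HH^2(Y,\cA^0\otimes N)=0$. The
claim follows because $\HH^2(Y,-)$ is right exact on coherent sheaves.
\end{proof}

\section{Deformation of Azumaya algebras}\label{sec:def}

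\begin{lemma}\label{lem:lift}
Let $X$ be a flat projective $R$-scheme with reduced special fiber $Y$, and
let $n$ be invertible in $R$. There is a coherent sheaf $M$ on $Y$ such that
every Azumaya algebra $\cA$ of degree $n$ on $Y$ with
$\HH^2(Y,\cA^0\otimes M)=0$ extends to $X$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the nilradical of $\cO_X/\pi$, and let $M$ be the finite
sum $\bigoplus_{i\geq0}\mathfrak n^i/\mathfrak n^{i+1}$. By flatness,
$\pi^j\cO_X/\pi^{j+1}\cO_X\cong\cO_X/\pi$ for all $j$. Hence the schemes
$X\otimes R/\pi^j$ all occur in one chain of square-zero thickenings of $Y$,
in which the ideal $M'$ of each step is isomorphic to a summand of $M$.

The group $\mathrm{PGL}_n$ is smooth, and the adjoint bundle of the torsor
defined by $\cA$ is $\cA/\cO_Y\cong\cA^0$. The obstruction to lifting across
one step therefore lies in $\HH^2(Y,\cA^0\otimes M')$ \cite[VII.1.3]{Gir},
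which is zero. So $\cA$ lifts compatibly to every $X\otimes R/\pi^j$. By
Grothendieck's existence theorem \cite[5.1.4]{EGA}, it lifts to an Azumaya
algebra on $X\otimes\widehat R$.

This algebra is defined over $X\otimes B$ for some finitely generated
$R$-subalgebra $B\subset\widehat R$. Since $R$ is excellent and henselian,
Greenberg's approximation theorem \cite{Gre} provides an $R$-homomorphism
$B\to R$ congruent modulo $\pi$ to the inclusion. Base change along it gives
an extension of $\cA$ to $X$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:azumaya}]
Take $M$ from Lemma \ref{lem:lift} and $\cA$ from Corollary
\ref{cor:unobstructed}. Then $\cA$ extends to an Azumaya algebra of degree $n$
on $X$, whose class agrees with $\beta$ on $Y$. Since $R$ is henselian, proper
base change says that $\HH^2(X,\mu_n)\to\HH^2(Y,\mu_n)$ is bijective. So this
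class is $\beta$.
\end{proof}

The hypotheses (a) and (b) come from the following known facts; compare
\cite[Lemma 4.1]{AAIKL} for the first. Recall that PAC fields are infinite and
that their algebraic extensions are PAC \cite[Chapter 11]{FJ}.

\begin{lemma}\label{lem:inputs}
Let $k$ be a separably closed field or a perfect PAC field in which $\ell$ is
invertible.
\begin{enumerate}
\item[(a)] If $C$ is a projective $k$-scheme of dimension at most $1$, then
$\Br(C)[\ell]=0$.
\item[(b)] If $S$ is a regular integral projective surface over $k$, then
every class in $\Br(S)[\ell]$ has index dividing $\ell$ over $\kappa(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The separably closed case is \cite[Corollaire 1.3]{Gro}, so let $k$ be
perfect and PAC. We may assume that $C$ is reduced, because coherent sheaves
on $C$ have no $\HH^2$. We have $\Br(C_{\bar k})=0$ by
\cite[Corollaire 1.2]{Gro}. By the Hochschild--Serre spectral sequence, it is
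enough that $\Br(\HH^0(C,\cO_C))$ and $\HH^1(k,\Pic C_{\bar k})$ vanish. The
first vanishes because Severi--Brauer varieties over PAC fields have points.
For the second, the multidegree exhibits $\Pic C_{\bar k}$ as an extension of
a permutation lattice by the points of the smooth connected group
$\Pic^0_{C/k}$ \cite[Section 9.2]{BLR}. A permutation lattice has trivial
$\HH^1$. Torsors under $\Pic^0_{C/k}$ are geometrically integral, so they are
trivial too.

(b) For separably closed $k$ this is de Jong's theorem \cite{dJ04}. If $k$ is
algebraic over a finite field, then $S$ and the class descend to a finite
field, where it is Lieblich's theorem \cite[Theorem 4.3.1.1]{Lie08}. For an
arbitrary perfect PAC field, see Appendix \ref{app}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to show, for every $L$, that a class of prime period $\ell$ has
index dividing $\ell^{r(\ell)+1}$. Indeed, suppose this is known and that
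$\per(\alpha)=\ell m$. Then $m\alpha$ is split by an extension of degree
dividing $\ell^{r(\ell)+1}$. Over that extension the period of $\alpha$
divides $m$, and we conclude by induction on the period.

So let $\per(\alpha)=\ell$. The class and the relation $\ell\alpha=0$ descend
to a finitely generated subextension, so we may assume that $L/K$ is finitely
generated. Take $X$ as in Proposition \ref{prop:model}, and lift
$\alpha_{\kappa(X)}$ to $\beta\in\HH^2(X,\mu_\ell)$ by the Kummer sequence.
The reduced special fiber $Y$ is an snc divisor in a regular threefold, so it
is Gorenstein and its components are regular surfaces.

If $k$ is separably closed, put $k'=k$. Otherwise let $k'$ be a maximal
prime-to-$\ell$ extension of $k$, which is perfect and PAC. Let $R'$ be the
union of the finite unramified extensions $R_1/R$ that correspond to the
finite subextensions of $k'/k$. It is a henselian discrete valuation ring with
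residue field $k'$. It is also excellent: for a discrete valuation ring this
amounts to the finiteness of integral closures in finite extensions, and
integral closure commutes with \'etale base change.

The reduced special fiber of $X\otimes R'$ is $Y\otimes k'$, which is again
Gorenstein with regular components. By Lemma \ref{lem:inputs} and Theorem
\ref{thm:azumaya}, the pullback of $\beta$ to $X\otimes R'$ is the class of an
Azumaya algebra of degree $\ell$. The same then holds on some $X\otimes R_1$.
This scheme is finite \'etale over $X$ of degree prime to $\ell$, so one of
its connected components $X_1$ has degree prime to $\ell$ over $X$. Thus
\[
\ind(\alpha)\ \big|\ \ell\cdot[\kappa(X_1):\kappa(X)]\cdot[\kappa(X):L].
\]
The right side has $\ell$-adic valuation at most $r(\ell)+1$, and
$\ind(\alpha)$ is a power of $\ell$.
\end{proof}

\appendix

\section{Lieblich's theorem over PAC fields}\label{app}

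We deduce Lemma \ref{lem:inputs}(b) for a perfect PAC field $k$ from the
algebraically closed case. The method, which joins subsheaves of finite
colength in one irreducible family of extensions, is taken from Lieblich
\cite[Section 3.2.4]{Lie07}.

Replacing $k$ by $\HH^0(S,\cO_S)$, we may assume that $S$ is smooth and
geometrically connected. Fix a very ample $\cO(1)$ and a $\mu_\ell$-gerbe
lifting the Brauer class. Let $\cM$ be the stack of torsion-free twisted
sheaves of rank $\ell$ with trivialized determinant. It is algebraic and
locally of finite type, with affine stabilizers. It is smooth at $F$ if the
traceless part of $\Ext^2(F,F)$ vanishes, or dually, if every traceless map
$F\to F\otimes\omega_S$ is zero \cite[Sections 2.2--2.3]{Lie07}. Write
$\cM^{\mathrm{sm}}$ for its smooth locus.

It is enough to find a Galois-stable connected component of
$\cM^{\mathrm{sm}}_{\bar k}$. Such a component descends to a geometrically
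integral stack over $k$. This stack receives a map from a geometrically
integral $k$-variety (\cite[Proposition 3.5.9]{Kre}; see
\cite[Section 2]{Lie15}), and so has a $k$-point. Then (T2), applied at the
generic point of $S$, bounds the index. We now work over $\bar k$. In the
families below we suppress the trivializations of the determinant, which form
a $\mathbf G_m$-torsor and do not affect irreducibility.

By de Jong's theorem and Proposition \ref{prop:bundle}, there is a twisted
bundle $E$ of rank $\ell$ and trivial determinant with
$\HH^0(\sEnd^0(E)\otimes\omega_S)=0$. Let $E_1,\dots,E_d$ be its Galois
conjugates. For $N\geq0$, let $\mathcal P_i(N)$ be the family of kernels of
surjections from $E_i$ to a sum of twisted lines at $N$ distinct points. This
family is irreducible. It lies in $\cM^{\mathrm{sm}}_{\bar k}$, because a
traceless map $F\to F\otimes\omega_S$ extends to $F^{\vee\vee}=E_i$. It
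therefore lies in one connected component $\cM_i(N)$. The Galois group
permutes these $d$ components, so it suffices to show that they coincide for
some $N$.

For $m\gg0$, the global sections of $\sHom(E(-m),E_i)$ generate its $1$-jets
at every point. The $1$-jets whose determinant vanishes to second order have
codimension $3>\dim S$. A general map therefore gives an exact sequence
\[
0\longrightarrow E(-m)\longrightarrow E_i\longrightarrow Q_i\longrightarrow0,
\]
where $Q_i$ is a twisted line bundle on a smooth curve
$H_i\in|\cO(m\ell)|$. The curve is connected because it is ample. Put
$W=\bigoplus_jE_j$. By Galois conjugation, $\chi(\sHom(W,E_i))$ is independent
of $i$, and hence so is $\chi(\sHom(W,Q_i))$. By Riemann--Roch on $H_i$, the
line bundles $Q_i^{\otimes\ell}$ all have the same degree $e$.

Let $\mathcal B$ be the stack of pairs $(H,Q)$, where $H\in|\cO(m\ell)|$ is
smooth and $Q$ is a twisted line bundle on $H$ with $\deg Q^{\otimes\ell}=e$.
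It is smooth and of finite type over an open subset of the linear system, and
each nonempty geometric fiber is isomorphic to a connected component of a
Picard stack. So $\mathcal B$ is irreducible. For $t\gg0$ and all $(H,Q)$ in
$\mathcal B$, Serre vanishing gives
\[
\Ext^2_S\bigl(Q(-t),E(-m)\bigr)
=\HH^1\bigl(H,\sHom(Q,E(m\ell-m+t)|_H)\bigr)=0,
\]
and $\Hom(Q(-t),E(-m))=0$ as well. The extensions
\[
0\longrightarrow E(-m)\longrightarrow F\longrightarrow Q(-t)\longrightarrow0
\]
are therefore parametrized by a vector bundle over $\mathcal B$. Each such $F$
has rank $\ell$ and trivial determinant. Those that lie in
$\cM^{\mathrm{sm}}_{\bar k}$ form an open, hence irreducible, subfamily.

For each $i$, embed $Q_i(-t)$ in $Q_i$ by a reduced divisor in
$|\cO_{H_i}(t)|$. Its preimage in $E_i$ is one of these extensions, and it
belongs to $\mathcal P_i(N)$ with $N=tm\ell\,c_1(\cO(1))^2$. So a single
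irreducible family in $\cM^{\mathrm{sm}}_{\bar k}$ meets every $\cM_i(N)$, and
these components coincide. \qed

\end{document}
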